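\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title{Radius, girth and the Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected graph on $n$ vertices with minimum degree at least $\delta\ge2$, girth at least $g\ge 3$ and radius $r\ge g$. We prove that $n\ge 2rM/g$, where $M=M(\delta,g)$ is the Moore bound. This was known for $g=3$ and $g=4$. Whenever a Moore graph exists, it gives the exact maximum radius for each of the orders $2M,3M,4M,\dots$. This includes $g=6,8,12$ with $\delta-1$ a prime power.\\
For $g\ge5$ and $\delta\ge3$, we determine the graphs of radius at least $6g$ attaining the bound, and we show that its leading constant is optimal if and only if a Moore graph exists.
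\end{abstract}

\maketitle

\section{Introduction}

How large can the radius of a graph be when its order and minimum degree are given and short cycles are forbidden? Following Dvo\v{r}\'ak, van Hintum, Shaw and Tiba \cite{DHST}, write $r(n,\delta,g)$ for the largest radius of a connected graph with $n$ vertices, minimum degree $\delta$ and girth at least $g$, provided there is such a graph. Put $k=\lfloor (g-1)/2\rfloor$ and
$$M=M(\delta,g)=\begin{cases}1+\delta\sum_{i=0}^{k-1}(\delta-1)^i&\text{if }g=2k+1,\\[2pt] 2\sum_{i=0}^{k}(\delta-1)^i&\text{if }g=2k+2.\end{cases}$$
A graph of minimum degree at least $\delta$ and girth at least $g$ has at least $M$ vertices. If it has exactly $M$, it is $\delta$-regular and is called a \emph{Moore graph}.

Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} found $r(n,\delta,3)$ and $r(n,\delta,4)$ up to additive constants. Kim, Rho, Song and Hwang \cite{KRSH} removed the constant for $g=3$, showing that radius $r\ge3$ forces $n\ge 2r(\delta+1)/3$. The main theorem of \cite{DHST} determines $r(n,\delta,4)$, and its core is that radius $r\ge4$ forces $n\ge2\lceil r\delta/2\rceil$.

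For larger girth, the bounds we know of all carry an error term. Alochukwu and Dankelmann \cite{AD} proved $r(n,\delta,6)\le 3n/M+10$. The journal version of \cite{DHST}, as quoted in \cite{DuP}, gives $r(n,\delta,g)\le \frac{gn}{2M}+\frac{3g}{2}$ for even $g$. Du Preez \cite{DuP} proved that a graph with an isometric cycle of length $q>6k+3$ has $n\ge qM/g$, but a graph of large radius need not contain a long isometric cycle.

Our main result removes the error term for every girth, odd or even.

\begin{thm}\label{main}
Let $g\ge3$ and $\delta\ge2$. If $G$ is a connected graph on $n$ vertices with minimum degree at least $\delta$, girth at least $g$ and radius $r\ge g$, then
$$n\ge\frac{2r}{g}\,M(\delta,g).$$
If equality holds and $r>g$, then $G$ is $\delta$-regular. In particular,
$$r(n,\delta,g)\le\max\left\{g-1,\left\lfloor\frac{gn}{2M(\delta,g)}\right\rfloor\right\}.$$
\end{thm}

For $g=3$ this is the bound of \cite{KRSH}. For $g=4$ it gives $n\ge2\lceil r\delta/2\rceil$: if $r\delta$ is odd, then $r>4$ and no $\delta$-regular graph has $r\delta$ vertices. So we also get a short proof of the hard direction of the main theorem of \cite{DHST}. For larger girth we get the following exact values.

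\begin{thm}\label{exact}
If a Moore graph of degree $\delta$ and girth $g$ exists, then $r(mM,\delta,g)=\lfloor gm/2\rfloor$ for every integer $m\ge2$.
\end{thm}

This applies to $g=5$ with $\delta=3,7$, and to $g=6,8,12$ whenever $\delta-1$ is a prime power (see \cite{EJ}). For example, for such $\delta$ we have $r(2m(\delta^2-\delta+1),\delta,6)=3m$. The range $r\ge g$ in Theorem \ref{main} cannot be enlarged for any of these girths.

\begin{prop}\label{threshold}
For each $g\in\{3,4,5,6,8,12\}$ there are $\delta$ and a connected $\delta$-regular graph of girth at least $g$ and radius $r=g-1$ with fewer than $2rM/g$ vertices.
\end{prop}

We next describe the extremal graphs. Fix $1\le j\le\delta-1$ and take $m\ge2$ disjoint Moore graphs $H_i$ ($i\in\mathbb Z_m$) of degree $\delta$ and girth $g$. In each $H_i$, split one vertex into a vertex $p_i^-$ carrying $j$ of its edges and a vertex $p_i^+$ carrying the other $\delta-j$. Then identify $p_i^+$ with $p_{i+1}^-$ for all $i$. We call the result a \emph{necklace} of $m$ Moore graphs. For $j=1$ this is the construction in \cite{DHST}, which goes back to \cite{EPPT}. Split vertices are also used in \cite{CGJV}.

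\begin{thm}\label{extremal}
Let $g\ge5$, $\delta\ge3$ and $r\ge6g$. Equality holds in Theorem \ref{main} if and only if $g$ divides $2r$ and $G$ is a necklace of $2r/g$ Moore graphs.
\end{thm}

Some condition on $r$ is needed here. The dodecahedron attains equality with $\delta=3$ and $r=g=5$, and it is not a necklace. Our last result shows that without a Moore graph the bound is not even asymptotically attained.

\begin{thm}\label{nomoore}
Let $g\ge5$ and $\delta\ge3$. If there is no Moore graph of degree $\delta$ and girth $g$, then
$$r(n,\delta,g)\le\frac{gn}{2\left(M+\frac1{10g}\right)}+3g+1.$$
Hence $\limsup_{n\to\infty}r(n,\delta,g)/n=g/(2M)$ if and only if a Moore graph exists.
\end{thm}

The hypothesis holds for all $\delta\ge3$ when $g\ge7$ and $g\ne8,12$ (see \cite{EJ}). Cambie, Goedgebeur, Jooken and Van den Eede \cite{CGJV} proved the analogous strict inequality for the diameter of cubic graphs of girth $7$, using a computer search. Inequality \eqref{diam} below gives it for every pair $(\delta,g)$ without a Moore graph.

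For $g\ge5$ we do not determine $r(n,\delta,g)$ for all $n$, nor its leading constant when there is no Moore graph. We also leave open the classification of the extremal graphs with $g\le r<6g$.

Section \ref{strategy} introduces the notation and the key lemma. Section \ref{bound} proves Theorems \ref{main} and \ref{exact} and Proposition \ref{threshold}, and Section \ref{rigid} proves Theorems \ref{extremal} and \ref{nomoore}.

\section{Strategy}\label{strategy}

From now on, $G$ is a connected graph on $n$ vertices with minimum degree at least $\delta\ge2$, girth at least $g\ge3$ and radius $r$. We write $d$ for distance in $G$.

To treat both parities together, we call the vertices of $G$ \emph{cells} if $g$ is odd, and the edges of $G$ \emph{cells} if $g$ is even. Either way, a cell is viewed as a set of vertices. Let $\Gamma$ be $G$ in the first case and the line graph of $G$ in the second. A set of cells is \emph{connected} if it induces a connected subgraph of $\Gamma$.

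The \emph{ball} $B(c)$ of a cell $c$ is the set of vertices within distance $k$ of $c$. The usual proof of the Moore bound shows that $|B(c)|\ge M$, with equality only if every vertex of $c$ has degree $\delta$. Two cells at distance at least $g$ in $\Gamma$ are at distance at least $2k+1$ in $G$, so their balls are disjoint. For a set $T$ of cells, let
$$B(T)=\bigcup_{c\in T}B(c),\qquad w(T)=|B(T)|-M.$$
If $T$ and $T'$ share a cell, then $|B(T)\cap B(T')|\ge M$, so
\begin{equation}\label{subadd}
w(T\cup T')\le w(T)+w(T').
\end{equation}

The plan is to find a connected set $T$ of at most $2(r-g)+1$ cells with $w(T)\ge2(r-g)M/g$, and then to find $M$ more vertices outside $B(T)$. The second step is the following lemma. For even $g$ there may be no cell far enough from $T$, so we assemble these vertices from two half-balls.

\begin{lemma}\label{far}
If $r\ge g$ and $T$ is a connected set of at most $2(r-g)+1$ cells, then $w(T)\le n-2M$.
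\end{lemma}

\begin{proof}
A centre $c$ of a spanning tree of $\Gamma[T]$ is within distance $r-g$ in $\Gamma$ of every cell of $T$. Hence every vertex of $B(T)$ is within distance $r-g+k=r-\lfloor g/2\rfloor-1$ of $c$. It suffices to find $M$ vertices at distance at least $r-\lfloor g/2\rfloor$ from $c$. If $g$ is odd, take the ball of a vertex at distance at least $r$ from $c$.

Now let $g=2k+2$ and $c=\{u,v\}$. Choose $z,z'$ with $d(u,z)\ge r$ and $d(v,z')\ge r$. The vertices within distance $k$ of $z$ induce a tree. Choose a subtree rooted at $z$ in which $z$ has exactly $\delta$ children and every other vertex of depth less than $k$ has exactly $\delta-1$. Let $H$ be the set of its vertices of depth $k,k-2,k-4,\dots$. Then $H$ is independent. There are $(\delta-1)^i+(\delta-1)^{i-1}$ vertices of depth $i$ for $1\le i\le k$, so $|H|=M/2$.

Every vertex $y$ of $G$ has at most $\delta$ neighbours in $H$. Indeed, if $d(y,z)\le k$, then either $y$ lies in the subtree, or only its parent can. If $d(y,z)=k+1$, then $y$ has at most one neighbour in each of the $\delta$ branches at $z$, as otherwise there is a cycle of length at most $2k$. If $d(y,z)>k+1$, it has none. Counting edges, we get $|N(I)|\ge|I|$ for every $I\subseteq H$, where $N(I)$ is the set of vertices with a neighbour in $I$.

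Define $H'$ from $z'$ in the same way, and take $I=H\cap H'$. Vertices of $H$ are at distance at least $r-k$ from $u$, and vertices of $H'$ are at distance at least $r-k$ from $v$. So vertices of $I$ are at distance at least $r-k$ from $c$, and all of $H\cup H'\cup N(I)$ is at distance at least $r-k-1=r-g/2$ from $c$. Since $H$ and $H'$ are independent, $N(I)$ meets neither. Therefore
$$|H\cup H'\cup N(I)|=|H|+|H'|-|I|+|N(I)|\ge M.\qedhere$$
\end{proof}

Three elementary observations that we need later are proved in Appendix \ref{app}.

\section{The bound for every girth}\label{bound}

Theorems \ref{main} and \ref{exact} rest on two propositions.

\begin{prop}\label{average}
Let $r>g$ and $h=2(r-g)$. Let $W$ be the maximum of $w(T)$ over connected sets $T$ of at most $h+1$ cells. Then every cell starts a geodesic of length $g$ in $\Gamma$, and every such geodesic $P$ satisfies
$$gW\ge w(P)+(h-1)M.$$
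\end{prop}

\begin{prop}\label{necklace}
A necklace of $m$ Moore graphs is a connected $\delta$-regular graph with $mM$ vertices, girth at least $g$ and radius at least $\lfloor gm/2\rfloor$.
\end{prop}

We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{main} and \ref{exact}]
If $r=g$, Lemma \ref{far} applied to a single cell gives $n\ge2M$. Let $r>g$, and let $P=(c_0,\dots,c_g)$ be any geodesic of length $g$ in $\Gamma$. The balls $B(c_0)$ and $B(c_g)$ are disjoint, so $w(P)\ge M$. Lemma \ref{far} and Proposition \ref{average} give
$$g(n-2M)\ge gW\ge w(P)+(h-1)M\ge 2(r-g)M,$$
which rearranges to $n\ge2rM/g$.

If equality holds, then $|B(P)|=2M$ for every such $P$. As $c_0$ can be any cell, we obtain
\begin{equation}\label{star}
\begin{gathered}
|B(c)|=M\ \text{ for every cell }c,\\
B(c_i)\subseteq B(c_0)\cup B(c_g)\ \text{ for every geodesic }c_0,\dots,c_g\text{ in }\Gamma\text{ and }0\le i\le g.
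\end{gathered}
\end{equation}
The first line shows that $G$ is $\delta$-regular, which completes the proof of Theorem \ref{main}.

For $n=mM$ with $m\ge2$, Theorem \ref{main} gives $r(n,\delta,g)\le\lfloor gm/2\rfloor$. Proposition \ref{necklace} gives the reverse inequality.
\end{proof}

\subsection{Proof of Proposition \ref{average}}
Growing a tree by repeatedly attaching a vertex at a fixed distance is a standard technique; see Dankelmann and Entringer \cite{DE}. Used directly, it loses an additive term, because $g$ need not divide $h$. We avoid this loss by cutting off and discarding a piece of length $h$ whenever one is complete, so that the growth can go on indefinitely.

\begin{proof}[Proof of Proposition \ref{average}]
We first show that if $T$ is a connected set of at most $h$ cells, then some cell is at distance exactly $g$ from $T$ in $\Gamma$. The cells of $T$ cover a connected set of at most $h+1$ vertices of $G$. All of these lie within distance $h/2=r-g$ of a single vertex $v$. A vertex at distance at least $r$ from $v$ is at distance at least $g$ from all of them, and any cell containing it is at distance at least $g$ from $T$ in $\Gamma$. As $\Gamma$ is connected, the claim follows. In particular, every cell starts a geodesic of length $g$.

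For $0\le t\le h$, let $\ell_t\in\{0,\dots,h-1\}$ be the remainder of $tg$ modulo $h$. Define integers $p_t\ge0$ by $\ell_t+g=p_th+\ell_{t+1}$. Since $\ell_0=\ell_h=0$, we have $p_0+\dots+p_{h-1}=g$.

We construct connected sets $T_t$ of $\ell_t+1$ cells, starting with $T_0$ consisting of the first cell of $P$. Given $T_t$ with $t<h$, let $P_t$ be a shortest path in $\Gamma$ from $T_t$ to a cell at distance $g$ from $T_t$. For $t=0$ we choose $P_0=P$. Put $T_t^+=T_t\cup P_t$. The ball of the last cell of $P_t$ is disjoint from $B(T_t)$, so
\begin{equation}\label{gain}
w(T_t^+)\ge w(T_t)+M.
\end{equation}

If $p_t=0$, let $T_{t+1}=T_t^+$. Otherwise, cut $T_t^+$ into connected pieces as follows. The first piece consists of $T_t$ and the first $h-\ell_t$ cells of $P_t$ outside $T_t$. It is followed by $p_t-1$ subpaths of $P_t$ of length $h$, and then by a subpath of length $\ell_{t+1}$, which we take as $T_{t+1}$. Each subpath starts at the last cell of the preceding piece. The first $p_t$ pieces have $h+1$ cells each. So in both cases \eqref{subadd} gives
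\begin{equation}\label{cut}
w(T_t^+)\le p_tW+w(T_{t+1}).
\end{equation}
For $t=h-1$ the term $w(T_h)$ can be omitted, since $T_h$ is a single cell lying in the preceding piece.

Adding \eqref{cut} for $0\le t\le h-1$ and using \eqref{gain} for $1\le t\le h-1$, we get $w(T_0^+)+(h-1)M\le gW$. Since $T_0^+=P$, we are done.
\end{proof}

\subsection{Proof of Propositions \ref{necklace} and \ref{threshold}}

\begin{proof}[Proof of Proposition \ref{necklace}]
The order and the degrees are clear. Let $H_i'$ be $H_i$ after splitting. It is connected by Observation \ref{twoconn}. A path from $p_i^-$ to $p_i^+$ in $H_i'$ becomes a cycle in $H_i$, so it has length at least $g$. A cycle of the necklace either lies in one $H_i'$ or contains such a path, so the girth is at least $g$.

Send $x\in H_i'$ to $ig+\min\{d_{H_i'}(p_i^-,x),g\}\in\mathbb Z_{mg}$. This map is well defined and onto, and it sends adjacent vertices to equal or consecutive residues. Hence every vertex is at distance at least $\lfloor gm/2\rfloor$ from some other vertex.
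\end{proof}

\begin{proof}[Proof of Proposition \ref{threshold}]
Take a Moore graph of degree $\delta+1$ and girth $g$ that has a perfect matching and satisfies
$$M(\delta+1,g)<\frac{2(g-1)}{g}M(\delta,g).$$
For $g=3$ use $K_6$, and for $g=4$ use $K_{4,4}$. For $g=5$ use the Hoffman--Singleton graph, where $50<\frac85\cdot37$. For $g=6,8,12$ let $\delta$ be a large prime power; these Moore graphs are regular and bipartite, and $M(\delta+1,g)/M(\delta,g)\to1$.

Delete the matching. The remaining graph is $\delta$-regular with fewer than $2M(\delta,g)$ vertices. It is therefore connected, and by Theorem \ref{main} its radius is at most $g-1$. Each vertex is at distance at least $g-1$ from its former partner, so the radius is exactly $g-1$.
\end{proof}

\section{Extremal graphs for girth $g\ge5$}\label{rigid}

In this section $g\ge5$ and $\delta\ge3$, so $k\ge2$. Given a path or cycle with vertices $x_j$, we put $c_j=\{x_j\}$ if $g$ is odd and $c_j=\{x_j,x_{j+1}\}$ if $g$ is even.

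A \emph{tube} is a sequence of disjoint non-empty vertex sets $L_{-5g},\dots,L_{5g}$, called \emph{layers}, such that
\begin{itemize}
\item[(T1)] for $|i|<5g$, all neighbours of vertices of $L_i$ lie in $L_{i-1}\cup L_i\cup L_{i+1}$;
\item[(T2)] any $g$ consecutive layers contain exactly $M$ vertices in total.
\end{itemize}

\begin{prop}\label{tube}
In a tube, every vertex of $L_0$ has neighbours in both $L_{-1}$ and $L_1$, and some $L_i$ with $|i|\le g$ is a single vertex. For every such $i$, the layer $L_{i+g}$ is also a single vertex, and identifying these two vertices in $G[L_i\cup\dots\cup L_{i+g}]$ gives a Moore graph.
\end{prop}

\begin{prop}\label{ring}
If $r\ge6g$ and $n=2rM/g$, then $V(G)$ has a partition into sets $L_i$ $(i\in\mathbb Z_{2r})$, any $10g+1$ consecutive ones of which form a tube.
\end{prop}

The layers in Proposition \ref{ring} are those that Du Preez \cite{DuP} associates with an isometric cycle. He classified the graphs attaining his bound for $g=3,4$ and for $(\delta,g)=(3,5)$. The identification step in Proposition \ref{tube} appears in \cite{CGJV}; the new point is that a layer of size one always exists.

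\begin{proof}[Proof of Theorem \ref{extremal}]
A necklace of $2r/g$ Moore graphs has $2rM/g$ vertices. Conversely, suppose $n=2rM/g$ and take the partition from Proposition \ref{ring}. By Proposition \ref{tube}, every vertex has neighbours in both adjacent layers, and we may assume $|L_0|=1$. By (T2) we have $|L_{i+g}|=|L_i|$ for all $i$. So $|L_i|=1$ whenever $i$ is a multiple of $e=\gcd(g,2r)$.

Suppose $e<g$, so that $e\le g/2$. If $e=1$, then $G$ is a cycle, contrary to $\delta\ge3$. Otherwise, a vertex $y\in L_1$ has at least two neighbours in $L_1\cup L_2$. A neighbour in $L_1$ would form a triangle with $y$ and the vertex of $L_0$. Two neighbours in $L_2$ would give two paths of length $e-1$ from $y$ to the vertex of $L_e$, and so a cycle of length less than $g$. Both are impossible.

Thus $g$ divides $2r$. By Proposition \ref{tube}, each $G[L_{ig}\cup\dots\cup L_{(i+1)g}]$ is a Moore graph with one vertex split. As $G$ is $\delta$-regular, the same parameter $j$ is used in each, so $G$ is a necklace.
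\end{proof}

\begin{proof}[Proof of Theorem \ref{nomoore}]
By Proposition \ref{tube}, $G$ contains no tube. Let $x_0,\dots,x_D$ be a geodesic, and let $U$ be the set of vertices within distance $k+1$ of it. Put
$$L_i=\{y\in U:d(x_0,y)=i\},\qquad Q_j=L_{j-k}\cup\dots\cup L_{j-k+g-1}\quad(0\le j<D).$$
Then $Q_j\supseteq B(c_j)$, so $|Q_j|\ge M$.

Suppose $|Q_j|=M$ for all $j_0\le j<j_0+10g$. Then $Q_j=B(c_j)$ for these $j$, so all neighbours of vertices of $Q_j$ lie in $U$. It follows that $L_{j_0},\dots,L_{j_0+10g}$ is a tube, a contradiction. Hence $|Q_j|>M$ for at least $\lfloor D/(10g)\rfloor$ values of $j$. Each vertex lies in at most $g$ of the sets $Q_j$, so
\begin{equation}\label{diam}
g|U|\ge D\left(M+\tfrac1{10g}\right)-1.
\end{equation}

We may assume $r>3g$. Observation \ref{twopaths} gives two geodesics of length at least $r-3g$ at distance at least $3g/2>2k+2$ from each other. Their sets $U$ are disjoint, so $gn\ge2(r-3g)(M+\frac1{10g})-2$. This gives the bound. The last assertion of the theorem now follows from Theorems \ref{main} and \ref{exact}.
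\end{proof}

\subsection{Proof of Proposition \ref{tube}}
We count short paths between layers. This gives relations between the numbers of edges going forwards and backwards, which force a layer of size one.

\begin{proof}[Proof of Proposition \ref{tube}]
Let $y\in L_i$ with $|i|\le4g$. We claim that $y$ has degree $\delta$, and that it is joined by exactly one path of length at most $k$ to each vertex of $L_{i+k}$ and $L_{i+k-2}$, and also of $L_{i+k-1}$ if $g$ is odd. Uniqueness follows from $g>2k$.

If $g$ is odd, the ball of $y$ is contained in $L_{i-k}\cup\dots\cup L_{i+k}$. By (T2) it equals this set, which proves the claim.

Let $g$ be even. There is no edge inside a layer $L_j$ with $|j|\le4g+k+1$, since its ball would lie in $g-1$ layers and so have fewer than $M$ vertices. Take a neighbour $y'$ of $y$. The ball of $\{y,y'\}$ is contained in, and hence equal to, the union of $g$ consecutive layers, which include $L_{i-k},\dots,L_{i+k}$. In particular $y$ has degree $\delta$. By parity, a vertex of $L_{i+k}\cup L_{i+k-2}$ within distance $k$ of $y'$ is within distance $k-1$ of $y'$, and so within distance $k$ of $y$. This proves the claim.

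Now take $y\in L_i$ and $z\in L_{i+k+1}$, where $-4g\le i<4g$. By the claim, the number of paths of length $k+1$ from $y$ to $z$ equals the number of neighbours of $y$ in $L_{i+1}$. It also equals the number of neighbours of $z$ in $L_{i+k}$. So, away from the ends of the tube, every vertex of $L_i$ has the same numbers $b_i,a_i,f_i$ of neighbours in $L_{i-1},L_i,L_{i+1}$ respectively, and
$$b_{i+k+1}=f_i\ge1.$$
This proves the first assertion. Put $u_i=f_i-1\ge0$. The relations below hold for $|i|\le3g$.

Counting paths from a vertex of $L_{i-k}$ to $L_i$ gives
\begin{equation}\label{size}
|L_i|=f_{i-k}\cdots f_{i-1}.
\end{equation}
Since $a_i+f_i+b_i=\delta$, we have
\begin{equation}\label{degree}
a_i+u_i+u_{i-k-1}=\delta-2.
\end{equation}
If $g$ is even, then $a_i=0$. If $g$ is odd, a path of length at most $k$ from a vertex of $L_i$ to $L_{i+k-1}$ has $k-1$ forward steps and at most one step inside a layer. So $|L_{i+k-1}|=f_i\cdots f_{i+k-2}(1+a_i+\dots+a_{i+k-1})$. Comparing with \eqref{size}, we get
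\begin{equation}\label{odd}
u_{i-1}=a_i+\dots+a_{i+k-1}\qquad(g\text{ odd}).
\end{equation}

Next, count paths from a vertex of $L_{i+1}$ to $L_{i+k-1}$. Let $\Pi=f_{i+1}\cdots f_{i+k-2}$, with $\Pi=1$ if $k=2$. There are $\Pi$ paths with forward steps only. Among the paths with $k-1$ forward steps and one backward step,
\begin{itemize}
\item $\Pi\, b_{i+1}(f_i-1)=\Pi(1+u_{i-k})u_i$ start with the backward step;
\item $\Pi\, f_{i+k-1}(b_{i+k}-1)=\Pi(1+u_{i+k-1})u_{i-1}$ end with it;
\item $\Pi\,(b_{j+1}-1)(f_j-1)=\Pi\, u_{j-k}u_j$ step back from $L_{j+1}$ to $L_j$, for each $j$ with $i<j<i+k-1$.
\end{itemize}
All these paths have different endpoints, and $|L_{i+k-1}|=\Pi(1+u_{i-1})(1+u_i)$ by \eqref{size}. Therefore
\begin{equation}\label{quad}
u_{i-1}u_i\ge\sum_{j=i}^{i+k-1}u_ju_{j-k}.
\end{equation}

The sequences $(a_i)$ and $(u_i)$ have period $g$ in the range $|i|\le2g$. For even $g$ this follows from \eqref{degree}. For odd $g$, substituting \eqref{odd} into \eqref{degree} gives $a_{i-k}+\dots+a_{i+k}=\delta-2$, so $(a_i)$ is periodic, and then so is $(u_i)$. Extend both sequences periodically from this range. Then \eqref{degree}, \eqref{odd} and \eqref{quad} hold for all integers $i$.

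We show that $k$ consecutive terms of $(u_i)$ vanish. If all terms were positive, then \eqref{quad} and $k\ge2$ would give $u_{i-1}>u_{i-k}$ for all $i$, which contradicts periodicity. So $u_p=0$ for some $p$. Then $a_{p+1}=\dots=a_{p+k}=0$, by \eqref{odd} in the odd case. Also $u_ju_{j-k}=0$ for $p\le j<p+k$, by \eqref{quad}. For these $j$, using \eqref{degree},
$$u_j>0\ \Longrightarrow\ u_{j-k}=0\ \Longrightarrow\ u_{j+1}=\delta-2>0.$$
If $u_p=\dots=u_{p+k-1}=0$, we are done. Otherwise, let $t>p$ be least with $u_t>0$. The implications show that $u_{t-k}=\dots=u_{p-1}=0$, so $u_{t-k},\dots,u_{t-1}$ all vanish.

By \eqref{size} and periodicity, some $L_i$ with $|i|\le g$ is a single vertex. For any such $i$, (T2) gives $|L_{i+g}|=1$. Identifying the two vertices in $G[L_i\cup\dots\cup L_{i+g}]$ gives a graph on $M$ vertices. The new vertex has degree $f_i+b_{i+g}=f_i+\delta-f_{i+g}=\delta$, and all other degrees are $\delta$. Every cycle comes from a cycle of $G$ or from a path between $L_i$ and $L_{i+g}$, so it has length at least $g$. This is a Moore graph.
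\end{proof}

\subsection{Proof of Proposition \ref{ring}}
Assume $r\ge6g$ and $n=2rM/g$, so that \eqref{star} holds. Let $(x_j)$ be either a geodesic $x_0,\dots,x_D$ or an isometric cycle of length $q\ge4g$, with indices modulo $q$ in the second case. For a vertex $y$, put $I(y)=\{j:y\in B(c_j)\}$, and let
$$L_i=\{y: I(y)=\{i+k-g+1,\dots,i+k\}\}.$$
These sets are disjoint. If $y\in L_i$, then $y$ lies in the balls of $c_{i+k-g+1}$ and $c_{i+k}$, which forces
\begin{equation}\label{mid}
d(y,x_{i-k})=d(y,x_{i+k})=k.
\end{equation}

\begin{lemma}\label{layers}
In the case of a geodesic, let $g\le j<D-g$ and $2g\le i\le D-2g$. In the case of a cycle, let $i,j$ be arbitrary. Then $B(c_j)=L_{j-k}\cup\dots\cup L_{j-k+g-1}$. Moreover $x_i\in L_i$, and all neighbours of vertices of $L_i$ lie in $L_{i-1}\cup L_i\cup L_{i+1}$.
\end{lemma}

\begin{proof}
Let $y\in B(c_j)$. All elements of $I(y)$ are at distance less than $g$ from $j$, so we may regard them as integers between $j-g$ and $j+g$. Any two of them differ by less than $g$, because the corresponding balls meet and, on the cycle, $q\ge4g$. For $j-g<t\le j$, \eqref{star} shows that $t\in I(y)$ or $t+g\in I(y)$. So $I(y)$ meets every residue class modulo $g$, and it is an interval of $g$ integers containing $j$. This gives the formula for $B(c_j)$. That $x_i\in L_i$ is immediate from the definition.

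Let $y\in L_i$ and let $y'$ be a neighbour of $y$. By \eqref{mid}, we can reroute the segment from $x_{i-k}$ to $x_{i+k}$ through $y$ without changing its length. This gives a geodesic in $\Gamma$ from $c_{i-k-1}$ to $c_{i-k-1+g}$, one of whose cells contains $y$. By \eqref{star}, we get $y'\in B(c_{i-k-1})\cup B(c_{i-k-1+g})$. By the first part, $y'\in L_{i'}$ for some $i'$ with $|i-i'|\le g$.

The vertices $x_{\min(i,i')-k}$ and $x_{\max(i,i')+k}$ are at distance $|i-i'|+2k$, since this is at most $2g$. By \eqref{mid}, they are joined by a walk of length $2k+1$. Hence $|i-i'|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ring}]
It suffices to find an isometric cycle of length $q\ge4g$. Indeed, by Lemma \ref{layers} and connectedness, its sets $L_i$ then partition $V(G)$, and any $g$ consecutive ones form a ball, which has $M$ vertices. So $n=qM/g$ and $q=2r\ge12g$, and the proposition follows.

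Let $x_0,\dots,x_D$ be a longest geodesic, so $D\ge6g$, and consider its sets $L_i$. By \eqref{mid}, a vertex of $L_i$ is at distance $i$ from $x_0$ and at distance $D-i$ from $x_D$. Let $F_i$ be the set of edges between $L_i$ and $L_{i+1}$, and let $\mu=\lfloor D/2\rfloor$.

Suppose first that some cycle contains an odd number of edges of $F_\mu$, and let $C$ be a shortest such cycle. It is isometric by Observation \ref{isom}. For $2g\le i\le D-2g$, the edges leaving $L_i$ are exactly those of $F_{i-1}\cup F_i$, so $C$ contains an even number of them. Hence $C$ contains an odd number of edges of each such $F_i$. In particular it meets both $L_{2g}$ and $L_{D-2g}$, so its length is at least $2(D-4g)\ge4g$, as required.

Suppose instead that every cycle contains an even number of edges of $F_\mu$. Then $F_\mu$ is the set of edges between the two sides of a partition of $V(G)$. Our geodesic contains exactly one edge of $F_\mu$, so $x_0$ and $x_D$ are on different sides.

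Let $y$ be on the side of $x_D$. A geodesic from $x_0$ to $y$ passes through $L_\mu$. By Lemma \ref{layers}, it continues through $L_{\mu+1},L_{\mu+2},\dots$ until it ends or reaches $L_{\mu+k}$. If it ends first, then $d(x_\mu,y)\le2k$ by \eqref{mid}. If it reaches $L_{\mu+k}$, then \eqref{mid} gives $d(x_\mu,y)\le d(x_0,y)-\mu\le D-\mu$. In the same way, using a geodesic from $x_D$, every $y$ on the side of $x_0$ satisfies $d(x_\mu,y)\le\max\{2k,\mu\}$. Hence $r\le\lceil D/2\rceil$, that is, $D\ge2r-1$.

Let $m=\lceil2r/g\rceil$. We have $(m-1)g\le2r-1$, and $(m-1)g\le2r-2$ if $g$ is even. So the cells $c_0,c_g,\dots,c_{(m-1)g}$ all exist, and their balls are disjoint. As $n=2rM/g$, it follows that $mg=2r$ and that these balls cover $V(G)$. But $x_{2r-1}$ is at distance at least $g-2>k$ from each of these cells, a contradiction.
\end{proof}

\appendix
\section{Useful observations}\label{app}

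The first two observations are standard. The third is a special case of the two-geodesic argument in \cite[Appendix A]{DHST}.

\begin{obs}\label{twoconn}
A Moore graph remains connected when any vertex $p$ is deleted.
\end{obs}

\begin{proof}
Every ball is the whole vertex set, so the diameter is at most $\lfloor g/2\rfloor$. Let $p_1,p_2$ be neighbours of $p$. Extend $p_1,p,p_2$ to a path of length $\lfloor g/2\rfloor+1$ from $p_1$ to some vertex $y$. By the girth condition, $d(p,y)=\lfloor g/2\rfloor$, so a shortest path from $p_1$ to $y$ avoids $p$. Hence $p_1$ and $p_2$ remain in the same component.
\end{proof}

\begin{obs}\label{isom}
Let $F$ be a set of edges. A shortest cycle $C$ containing an odd number of edges of $F$ is isometric.
\end{obs}

\begin{proof}
Otherwise, two vertices of $C$ are joined by a path shorter than both arcs of $C$ between them. Together with the two arcs, this path forms two closed walks shorter than $C$. One of them uses $F$ an odd number of times, and so contains a shorter cycle that does the same.
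\end{proof}

\begin{obs}\label{twopaths}
If $r>3g$, then $G$ contains two geodesics of length at least $r-3g$ at distance at least $3g/2$ from each other.
\end{obs}

\begin{proof}
Let $v_0,\dots,v_r$ be a geodesic starting at a centre $v_0$. Choose $z$ with $d(v_{3g},z)\ge r$, and a geodesic $v_0=v_0',\dots,v_s'=z$. Then $r-3g\le s\le r$. For $i\ge3g$ we have
$$r\le d(v_{3g},z)\le(i-3g)+d(v_i,v_j')+(r-j),$$
so $d(v_i,v_j')\ge3g+j-i$. Also $d(v_i,v_j')\ge i-j$. Adding these gives $d(v_i,v_j')\ge3g/2$, so we can take $v_{3g},\dots,v_r$ and $v_0',\dots,v_s'$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AD} A. Alochukwu and P. Dankelmann, \emph{Distances in graphs of girth 6 and generalised cages}, Discrete Appl. Math. 294 (2021).

\bibitem{CGJV} S. Cambie, J. Goedgebeur, J. Jooken and T. Van den Eede, \emph{On the order-diameter ratio of girth-diameter cages}, Discrete Math. Theor. Comput. Sci. 28:4 (2026); arXiv:2511.21144.

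\bibitem{DE} P. Dankelmann and R. Entringer, \emph{Average distance, minimum degree, and spanning trees}, J. Graph Theory 33 (2000), 1--13.

\bibitem{DuP} B. Du Preez, \emph{Isometric cycles and a generalization of Moore graphs}, arXiv:2407.10556.

\bibitem{DHST} V. Dvo\v{r}\'ak, P. van Hintum, A. Shaw and M. Tiba, \emph{Radius, girth and minimum degree}, J. Graph Theory 100 (2022); arXiv:2009.00741.

\bibitem{EPPT} P. Erd\H{o}s, J. Pach, R. Pollack and Z. Tuza, \emph{Radius, diameter, and minimum degree}, J. Combin. Theory Ser. B 47 (1989), 73--79.

\bibitem{EJ} G. Exoo and R. Jajcay, \emph{Dynamic cage survey}, Electron. J. Combin., Dynamic Survey DS16.

\bibitem{KRSH} B. M. Kim, Y. Rho, B. C. Song and W. Hwang, \emph{The maximum radius of graphs with given order and minimum degree}, Discrete Math. 312 (2012).

\end{thebibliography}

\end{document}
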